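# A short elementary proof of the classification of self-centered Bonnet–Myers sharp graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cushing, Kamtue, Koolen, Liu, Münch and Peyerimhoff classified the self-centered regular graphs that attain the Bonnet–Myers diameter bound for Ollivier Ricci curvature. Their proof, and a later one by Münch, reduce the problem to other classification theorems. We give a short proof whose only external input is Birkhoff's theorem on doubly stochastic matrices. Sharpness forces a parallelogram law for distance functions. A graph obeying this law is determined by the neighbourhood of one vertex, and the components of that neighbourhood obey the law again. The classification follows by induction.

## 1. Introduction

Graphs are finite and simple. Except for local graphs, they are connected. We write $d$ for the graph distance and $d_x$ for the function $d(x,\cdot)$. The ball $B(x)$ consists of $x$ and its neighbours. The *local graph* $N(x)$ is the subgraph induced on the neighbours of $x$. Products are Cartesian, so distances, degrees and diameters add over the factors.

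Let $G$ be $D$-regular with diameter $L\ge1$. As in [4], the curvature of an edge $xy$ (Ollivier [13], in the normalisation of Lin, Lu and Yau [9]) is
$$\kappa(x,y)=\frac{D+1}{D}\bigl(1-W_1(\mu_x,\mu_y)\bigr).$$
Here $\mu_x$ is the uniform probability measure on $B(x)$, and $W_1$ is the Wasserstein distance. Birkhoff's theorem states that every doubly stochastic matrix is a convex combination of permutation matrices. Hence
$$D\kappa(x,y)=D+1-c(x,y),\qquad c(x,y)=\min_T\sum_{w\in B(x)}d(w,Tw),\tag{1}$$
where $T$ runs over the bijections $B(x)\to B(y)$.

The discrete Bonnet–Myers bound is $\min_{x\sim y}\kappa(x,y)\le 2/L$, and $G$ is *Bonnet–Myers sharp* if equality holds. It is *self-centered* if every vertex is at distance $L$ from some vertex.

**Theorem A** ([4, Theorem 1.6]). *The self-centered Bonnet–Myers sharp graphs are precisely*

1. *the hypercubes $Q^n$, $n\ge1$;*
2. *the cocktail party graphs $CP(n)$, $n\ge3$;*
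3. *the Johnson graphs $J(2n,n)$, $n\ge3$;*
4. *the demi-cubes $Q^{2n}_{(2)}$, $n\ge3$;*
5. *the Gosset graph;*

*and the products of these graphs in which all factors have the same ratio of degree to diameter.*

### Previous proofs

The original proof [4] develops transport geodesics and uses a double induction to show that every interval of $G$ is antipodal. It then invokes the classification of strongly spherical graphs by Koolen, Moulton and Stevanović [8].

Münch [11] classified the graphs attaining a bound on the average distance, which gives a second proof. He constructs a reflection automorphism for each edge, splits the graph into factors, and proves that the factors are distance-transitive. He then applies a classification of Lichnerowicz sharp distance-regular graphs from [4]. That result rests on the classification of distance-regular graphs with second eigenvalue $b_1-1$ [1, Theorem 4.4.11], on that of strongly regular graphs with least eigenvalue $-2$, and on computer calculations of curvature. The recent treatment of Lichnerowicz sharp distance-regular graphs by Chen, Liu and Zhang [2] also uses these two classifications.

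Whether self-centeredness is automatic is a separate question. Kamtue [7] proved that it is when $L=3$. The title of the preprint [15], whose text I have not seen, announces the general case. Neither result is used or reproved here.

### What is new

A *corner* is a triple $(y,x,w)$ of vertices with $y\sim x\sim w$ and $d(y,w)=2$.

**Definition.** A connected graph is a *parallelogram graph* if for every corner $(y,x,w)$ there is a vertex $u$ with
$$d_u=d_y+d_w-d_x.\tag{P}$$

The vertex $u$ is unique, being the only zero of $d_u$. We call it the *completion* of the corner. Evaluating (P) at $y$, $w$ and $x$ gives $u\sim y$, $u\sim w$ and $d(u,x)=2$.

Call the following graphs *basic*: $J(n,k)$ for $1\le k\le n/2$, $Q^n_{(2)}$ for $n\ge5$, $CP(n)$ for $n\ge4$, the Schläfli graph and the Gosset graph. They are defined in Section 4.

**Theorem B.** *The parallelogram graphs are precisely the products of basic graphs, where $K_1$ counts as the empty product.*

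This list is familiar. It is the list of Münch's reflective graphs [11] and, as noted in [2], of the complete connected hypermetric spaces of Terwilliger and Deza [14]. The contribution of this paper is the proof, which has two new parts:

- a direct derivation of (P) from sharpness, without antipodal intervals or reflections (Section 2);
- a proof of Theorem B by induction on local graphs (Sections 3–5), which produces the product decomposition and the exceptional graphs together.

No earlier classification, spectral theory, root system or computer calculation is used, and no lemma of [4] is assumed.

**Borrowed ideas.** Lemma 1 is a compressed form of [4, Theorems 5.4 and 5.5], which use the Laplacian comparison of [12]. Exploiting equality in optimal transport to find 4-cycles comes from [4, 7]. On an induced 4-cycle, identity (P) is Maurer's positioning condition [10], and Münch [11] derives it for reflective graphs. Recognising graphs from their local graphs is a classical theme [1, 6], and the chain of local graphs ending in the Gosset graph is Gosset's chain of vertex figures [3, 5].

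## 2. Sharpness forces parallelograms

Let $G$ be $D$-regular, and put
$$m=\max_{x\sim y}c(x,y),\qquad S(x,z)=\sum_{w\in B(x)}d(w,z).$$
If $T$ is an optimal bijection in (1) for the edge $xy$, then
$$|S(y,z)-S(x,z)|=\Bigl|\sum_{w\in B(x)}\bigl(d(Tw,z)-d(w,z)\bigr)\Bigr|\le\sum_{w\in B(x)}d(w,Tw)\le m.\tag{2}$$
Since $S(z,z)=D$, following a shortest path from $z$ to $x$ gives
$$S(x,z)\le D+m\,d(x,z).\tag{3}$$

**Lemma 1.** *If $G$ is self-centered and Bonnet–Myers sharp, then equality holds in (3) for all $x,z$.*

*Proof.* By (1), sharpness means $m=D+1-2D/L$. Given $z$, choose $\bar z$ with $d(z,\bar z)=L$, and let
$$I=\{x: d(x,z)+d(x,\bar z)=L\}.$$
For $x\in I$, adding (3) for $z$ and for $\bar z$ gives
$$\sum_{w\in B(x)}\bigl(d(w,z)+d(w,\bar z)\bigr)\le 2D+mL=(D+1)L.$$
Each of the $D+1$ terms on the left is at least $L$. So (3) is an equality for $(x,z)$, and $B(x)\subseteq I$. Since $z\in I$ and $G$ is connected, $I$ contains every vertex. ∎

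**Lemma 2.** *If equality holds in (3) for all $x,z$, then $G$ is a parallelogram graph.*

*Proof.* Let $xy$ be an edge, with an optimal bijection $T:B(x)\to B(y)$. Let $z$ be a vertex for which $\varepsilon=d(y,z)-d(x,z)$ is nonzero, so that $\varepsilon=\pm1$. Then $S(y,z)-S(x,z)=\varepsilon m$. Hence (2) is tight term by term:
$$d(Tw,z)-d(w,z)=\varepsilon\,d(w,Tw)\qquad\text{for all }w\in B(x).\tag{4}$$

*Every corner $(y,x,w)$ lies in an induced 4-cycle.* Put $u=Tw$. Since $u\in B(y)$ and $w\notin B(y)$, we have $u\ne w$ and $d(u,x)\le2$. Taking $z=x$ in (4) gives $d(u,x)=1+d(w,u)$. Thus $d(w,u)=1$ and $d(u,x)=2$, and $xyuw$ is an induced 4-cycle.

*Every induced 4-cycle $xyuw$ satisfies (P).* Again let $T$ be optimal for $xy$. Taking $z=u$ in (4) gives $d(Tw,u)=1-d(w,Tw)$. Since $Tw\ne w$, this forces $Tw=u$. Now (4) says that
$$d(u,z)-d(w,z)=d(y,z)-d(x,z)$$
whenever the right side is nonzero. The same argument for the opposite edge $wu$ gives this equation whenever the left side is nonzero. So it holds for all $z$, which is (P). ∎

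## 3. Three properties of parallelogram graphs

In this section $G$ is any parallelogram graph. For an edge $xy$ and a vertex $w\in B(x)\setminus B(y)$, let $\tau w$ be the completion of $(y,x,w)$. Thus $\tau w\sim w$ and $d_{\tau w}=d_w+d_y-d_x$. Exchanging $x$ and $y$ gives an inverse map, so
$$\tau:B(x)\setminus B(y)\longrightarrow B(y)\setminus B(x)\quad\text{is a bijection.}\tag{5}$$

**Lemma 3 (one local graph determines the graph).** *Let $G'$ also be a parallelogram graph. If $N(x)\cong N(x')$ for some $x\in G$ and $x'\in G'$, then $G\cong G'$.*

*Proof.* Distinct vertices of a ball are at distance 1 or 2, according to whether they are adjacent. So the given isomorphism, together with $x\mapsto x'$, is a distance-preserving map $B(x)\to G'$. Extend it to a distance-preserving map $\varphi:U\to G'$ with $U\subseteq V(G)$ as large as possible.

Let $(y,v,w)$ be a corner in $U$, with completion $u$. Its image is a corner of $G'$, with some completion $u'$. By (P) in both graphs, $d(u',\varphi z)=d(u,z)$ for all $z\in U$. Hence $u\in U$, since otherwise $u\mapsto u'$ would extend $\varphi$.

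So $U$ is closed under completion. By (5), if $B(v)\subseteq U$ and $y\sim v$, then $B(y)\subseteq U$. By connectedness $U=V(G)$, and $G$ embeds isometrically in $G'$. By symmetry $|V(G')|\le|V(G)|$, so $\varphi$ is an isomorphism. ∎

**Lemma 4 (local graphs inherit the law).** *Every component $H$ of $N(x)$ is a parallelogram graph of diameter at most 2.*

*Proof.* A corner $(a,b,c)$ of $H$ is also a corner of $G$. Its completion $u$ in $G$ satisfies $d(u,x)=1+1-1=1$ and $u\sim a$, so $u\in H$.

If $a,b,c,e$ were a shortest path in $H$, we would have
$$d(u,e)=d(a,e)+d(c,e)-d(b,e)=2+1-2=1,$$
and $a,u,e$ would be a shorter one. So $H$ has diameter at most 2. Its distances therefore agree with those of $G$, and (P) holds in $H$. ∎

**Lemma 5 (curvature).** *All local graphs of $G$ are isomorphic, so $G$ is regular, say of degree $D$. An edge $xy$ lying in exactly $t$ triangles has $D\kappa(x,y)=t+2$.*

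*Proof.* For an edge $xy$, map $N(x)$ to $N(y)$ by sending $y$ to $x$, fixing the common neighbours, and applying $\tau$ to the rest. For a common neighbour $z$ and for $w,w'\in B(x)\setminus B(y)$, (P) gives
$$d(\tau w,x)=2=d(w,y),\qquad d(\tau w,z)=d(w,z),\qquad d(\tau w,\tau w')=d(w,\tau w')-1=d(w,w').$$
So this map is an isomorphism, and the first claim follows by connectedness.

Every bijection $B(x)\to B(y)$ moves all $D-1-t$ vertices of $B(x)\setminus B(y)$. The map $\tau$, extended by the identity, moves each of them one step and moves nothing else. Thus $c(x,y)=D-1-t$, and (1) gives the second claim. ∎

## 4. The basic graphs

**Lemma 6.** *The basic graphs are parallelogram graphs with the following data. Here $t$ is the degree of the local graph, that is, the number of triangles on each edge.*

| Graph | Local graph | $D$ | $L$ | $t+2$ | $2D/L$ |
|---|---|---|---|---|---|
| $J(n,k)$, $1\le k\le n/2$ | $K_k\times K_{n-k}$ | $k(n-k)$ | $k$ | $n$ | $2(n-k)$ |
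| $Q^n_{(2)}$, $n\ge5$ | $J(n,2)$ | $\binom n2$ | $\lfloor n/2\rfloor$ | $2n-2$ | $2n-2$ ($n$ even), $2n$ ($n$ odd) |
| $CP(n)$, $n\ge4$ | $CP(n-1)$ | $2n-2$ | $2$ | $2n-2$ | $2n-2$ |
| Schläfli | $Q^5_{(2)}$ | $16$ | $2$ | $12$ | $16$ |
| Gosset | Schläfli | $27$ | $3$ | $18$ | $18$ |

*Proof.* We use the usual vector models. In each, $d(u,z)$ is an affine function of $u$ for fixed $z$. To prove (P), it therefore suffices to check that the vector $y+w-x$ is a vertex for every corner $(y,x,w)$. By Lemma 5, it then suffices to find the local graph at one vertex.

*Johnson graphs and demi-cubes.* The vertices are the vectors in $\{0,1\}^n$ with coordinate sum $k$, respectively with even coordinate sum. Two are adjacent if they differ in exactly two places. The distance is half the Hamming distance:
$$d(u,z)=\tfrac12\sum_i(u_i+z_i-2u_iz_i).$$
In a corner, $y$ and $w$ differ from $x$ in disjoint pairs of places. So $y+w-x$ is a 0/1 vector, and its sum is $k$, respectively even.

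In $J(n,k)$, a neighbour is obtained by exchanging one of the $k$ ones with one of the $n-k$ zeros. This gives the local graph $K_k\times K_{n-k}$. In $Q^n_{(2)}$, the neighbours of $0$ form $J(n,2)$.

*Cocktail party graphs.* The vertices are $\pm e_1,\dots,\pm e_n$, and distinct vertices are adjacent unless they are opposite. Thus $d(u,z)=1-\langle u,z\rangle$. In a corner $w=-y$, so $y+w-x=-x$. The local graph is $CP(n-1)$.

*The Gosset graph.* For a two-element set $A=\{i,j\}\subset\{1,\dots,8\}$, put
$$v_A=v_{ij}=e_i+e_j-\tfrac14(1,\dots,1)\in\mathbb R^8.$$
The vertices are the 56 vectors $\pm v_A$. Two vertices of the same sign are adjacent if their index sets share exactly one element. Two of opposite signs are adjacent if their index sets are disjoint. Coordinate permutations and negation act transitively on the vertices.

Put $\rho(u,z)=\frac32-\langle u,z\rangle$. Then
$$\rho(v_A,v_B)=2-|A\cap B|,\qquad \rho(v_A,-v_B)=1+|A\cap B|.$$
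So $\rho$ takes the values $0$, $1$ and $3$ exactly on equal, adjacent and opposite pairs, respectively. Up to symmetry, the pairs with $\rho=2$ are $(v_{12},v_{34})$ and $(v_{12},-v_{13})$, and both have the common neighbour $v_{24}$. Since $\rho(u,z)+\rho(-u,z)=3$, every neighbour of $u$ is then at distance 2 from $-u$, so $d(u,-u)=3$. Hence $d=\rho$.

The neighbours of $x=v_{12}$ are $v_{1i}$, $v_{2i}$ and $-v_{ij}$ with $i,j\ge3$. Up to symmetry there are three non-adjacent pairs $y,w$ among them, and in each case $y+w-x$ is a vertex:
$$v_{13}+v_{24}-v_{12}=v_{34},\qquad v_{13}-v_{34}-v_{12}=-v_{24},\qquad -v_{34}-v_{56}-v_{12}=v_{78}.$$

*The Schläfli graph* is the local graph of the Gosset graph, on the 27 vertices just listed. It is connected, because the vertices $-v_{ij}$ form $J(6,2)$ and every other vertex is adjacent to one of them. It is not complete, so by Lemma 4 it is a parallelogram graph of diameter 2.

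Its own local graph is induced on the common neighbours of two adjacent Gosset vertices, say $v_{67}$ and $v_{68}$. These are $v_{78}$, $-v_{ij}$ and $v_{i6}$ with $i,j\le5$. The assignment
$$v_{78}\mapsto\emptyset,\qquad -v_{ij}\mapsto\{i,j\},\qquad v_{i6}\mapsto\{1,\dots,5\}\setminus\{i\}$$
is a bijection onto the even subsets of $\{1,\dots,5\}$. Under it, adjacency corresponds to a symmetric difference of size two. So this local graph is $Q^5_{(2)}$.

The numerical columns follow from the local graphs and the distance formulas. ∎

## 5. Proofs of the theorems

**Proof of Theorem B.** A product of parallelogram graphs is a parallelogram graph. Indeed, if the two edges of a corner belong to the same factor, complete the corner in that factor. Otherwise, make both coordinate changes. In either case (P) holds because distances add. With Lemma 6, this proves one direction.

For the converse we use induction on the number of vertices, starting from $K_1$. Let $G\neq K_1$ be a parallelogram graph. Fix a vertex $x$, and let $H_1,\dots,H_r$ be the components of $N(x)$.

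By Lemma 4 and the induction hypothesis, each $H_i$ is a product of basic graphs and has diameter at most 2. Since diameters add, $H_i$ is a product of at most two complete graphs or a single basic graph of diameter 2. So it is one of
$$K_a\times K_b\ (1\le a\le b),\qquad J(n,2)\ (n\ge4),\qquad CP(n)\ (n\ge4),\qquad Q^5_{(2)},\qquad\text{Schläfli}.$$
Each of these appears in the second column of the table, where $J(4,2)$ appears as the octahedron $CP(3)$. Thus $H_i$ is the local graph of a basic graph $G_i$.

The local graph of a product is the disjoint union of the local graphs of its factors. So $G_1\times\dots\times G_r$ is a parallelogram graph with local graph isomorphic to $N(x)$. By Lemma 3, it is isomorphic to $G$. ∎

**Proof of Theorem A.** By Lemmas 1 and 2 and Theorem B, every self-centered Bonnet–Myers sharp graph is a product of basic graphs. It remains to decide which products are sharp.

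Let $G=G_1\times\dots\times G_r$, where $G_i$ is basic with data $D_i,L_i,t_i$. An edge in the direction of $G_i$ lies in $t_i$ triangles. By Lemma 5, $G$ is sharp if and only if
$$\min_i\,(t_i+2)=\frac{2D}{L}=\sum_i\frac{L_i}{L}\cdot\frac{2D_i}{L_i}.$$
The right side is an average of the numbers $2D_i/L_i$ with positive weights, and the table shows that $2D_i/L_i\ge t_i+2$. Hence $G$ is sharp if and only if all ratios $D_i/L_i$ are equal and every factor satisfies $2D_i/L_i=t_i+2$.

By the table, the basic graphs satisfying this last equation are $J(2k,k)$ for $k\ge1$, $Q^{2k}_{(2)}$ for $k\ge3$, $CP(n)$ for $n\ge4$, and the Gosset graph. The powers of $J(2,1)=K_2$ are the hypercubes, and $J(4,2)=CP(3)$. So the sharp products are exactly the graphs listed in Theorem A. All of them are vertex-transitive, and hence self-centered. ∎

## 6. A by-product

The same lemmas give Münch's theorem [11] for regular graphs. Let $\bar d=|V|^{-2}\sum_{x,z}d(x,z)$ be the average distance.

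**Corollary** (Münch). *Let $G$ be $D$-regular with $K=D\min_{x\sim y}\kappa(x,y)>0$. Then $\bar d\le D/K$. Equality holds if and only if $G$ is a product of basic graphs with the same value of $t$.*

*Proof.* Averaging (3) over $x$ and $z$ gives $(D+1)\bar d\le D+m\bar d$. Since $m=D+1-K$, this is the stated bound. Equality forces equality throughout (3), so $G$ is then a product of basic graphs by Lemma 2 and Theorem B.

In the five rows of the table, $\bar d$ equals $k(n-k)/n$, $n/4$, $1$, $4/3$ and $3/2$. In each case this is $D/(t+2)$. A product of basic graphs therefore has $\bar d=\sum_i D_i/(t_i+2)$ and $K=\min_i(t_i+2)$. So $\bar d=D/K$ exactly when all the $t_i$ agree. ∎

## References

1. A. E. Brouwer, A. M. Cohen, A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.
2. K. Chen, S. Liu, H. Zhang, *On Lichnerowicz sharp distance-regular graphs*, arXiv:2602.10396.
3. H. S. M. Coxeter, *Regular Polytopes*, 3rd ed., Dover, 1973.
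4. D. Cushing, S. Kamtue, J. Koolen, S. Liu, F. Münch, N. Peyerimhoff, *Rigidity of the Bonnet–Myers inequality for graphs with respect to Ollivier Ricci curvature*, Adv. Math. 369 (2020), 107188. Theorem numbers refer to arXiv:1807.02384.
5. T. Gosset, *On the regular and semi-regular figures in space of $n$ dimensions*, Messenger of Math. 29 (1900), 43–48.
6. A. Jurišić, J. Koolen, *1-homogeneous graphs with cocktail party $\mu$-graphs*, J. Algebraic Combin. 18 (2003), 79–98.
7. S. Kamtue, *Bonnet–Myers sharp graphs of diameter three*, arXiv:2005.06704.
8. J. H. Koolen, V. Moulton, D. Stevanović, *The structure of spherical graphs*, European J. Combin. 25 (2004), 299–310.
9. Y. Lin, L. Lu, S.-T. Yau, *Ricci curvature of graphs*, Tohoku Math. J. 63 (2011), 605–627.
10. S. B. Maurer, *Matroid basis graphs I*, J. Combin. Theory Ser. B 14 (1973), 216–240.
11. F. Münch, *Reflective graphs, Ollivier curvature, effective diameter, and rigidity*, arXiv:2205.15857.
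12. F. Münch, R. K. Wojciechowski, *Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds*, Adv. Math. 356 (2019), 106759.
13. Y. Ollivier, *Ricci curvature of Markov chains on metric spaces*, J. Funct. Anal. 256 (2009), 810–864.
14. P. Terwilliger, M. Deza, *The classification of finite connected hypermetric spaces*, Graphs Combin. 3 (1987), 293–298.
15. *Regular Bonnet–Myers sharp graphs are self-centered*, preprint, arXiv:2612.15186.
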